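\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\br}{br}

\begin{document}

\title{Riemann Sums, Fractional Dimension\\ and Weak-Type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper deals with the Riemann sums
$$
R_nf(x)=\frac1n\sum_{k=0}^{n-1}f\Big(x+\frac kn\Big),\qquad x\in\T=\mathbb R/\mathbb Z,
$$
of an integrable function. Given an infinite set $K\subset\N$, the problem is to decide, from the arithmetic
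of $K$, how much integrability is needed to have
\begin{equation}\label{conv}
\lim_{n\to\infty,\ n\in K}R_nf(x)=\int_\T f,\qquad\text{a.e. }x\in\T.
\end{equation}
Two classical theorems describe the extreme cases. Jessen (\cite{Je}) proved in 1934 that (\ref{conv}) holds
for every $f\in L^1$ if $K$ is a chain for divisibility. Rudin (\cite{Ru}) proved in 1964 that it fails for
some bounded function if $K$ has infinite \emph{breadth}, that is, if $K$ contains arbitrarily large finite
sets in which no element divides the least common multiple of the others.

Between these two cases there is the theorem of Dubins and Pitman (\cite{DP}). If $K$ has \emph{dimension}
$d$, meaning that its elements are least common multiples of members of $d$ chains, then (\ref{conv}) holds
on $L(\log L)^{d-1}$. This class cannot be enlarged in general (see \cite{BW} and \cite{Ka}). The proof
applies a martingale inequality once for each chain, and so it gives nothing in infinite dimension. The
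standard test cases for this situation are the sets
\begin{equation}\label{Kr}
K_r=\Big\{\frac{p_1p_2\cdots p_k}{d}\ :\ k\ge1,\ \ d\mid p_1\cdots p_k,\ \
d\text{ has at most $r$ prime factors}\Big\},
\end{equation}
where $r\ge1$ and $p_1<p_2<\cdots$ are the primes. They have finite breadth and infinite dimension
(\cite{DP}). For sets of this kind, (\ref{conv}) was obtained on $L^2$ by Bugeaud and Weber (\cite{BW}), and
on $L^p$, $p>1$, by Karagulyan (\cite{Ka}). We refer to \cite{RW} for a survey. To our knowledge, the optimal
class had not been found for any set of infinite dimension along which (\ref{conv}) holds on $L^\infty$.

\medskip

We prove two results. The first one (Theorem~\ref{te:main}) is that, in the theorem of Dubins and Pitman,
the dimension can be replaced by its linear programming relaxation: if $K$ has \emph{fractional dimension}
$t$, then (\ref{conv}) holds on
$$
L(\log L)^{t-1}.
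$$
The fractional dimension lies between the breadth and the dimension, and it is finite for all the sets
(\ref{Kr}). The second one (Theorems~\ref{te:Kr} and \ref{te:div}) solves the problem completely for these
sets: the largest Orlicz class on which (\ref{conv}) holds along $K_r$ is
$$
L\Big(\frac{\log L}{\log\log L}\Big)^{r}.
$$
We also show that the dimension cannot be replaced by the breadth (Corollary~\ref{cor:breadth}). We do not
decide whether finite breadth alone gives (\ref{conv}) for bounded functions. Remark~\ref{ob:open} explains
why this question is beyond Theorem~\ref{te:main}.

\medskip

Section~\ref{se:gen} contains the definitions and the entropy inequality on which all the upper bounds depend.
In Section~\ref{se:char} we estimate the maximal operator on characteristic functions. In
Section~\ref{se:weak} we pass to general functions by means of an extremal problem, and
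Section~\ref{se:app} treats the sets $K_r$.

Several of our tools are borrowed. The fractional dimension is modelled on the one introduced for partial
orders in \cite{BS}. Lemma~\ref{le:shearer} is a form of Shearer's inequality (\cite{CGFS}). Estimates at
densities close to $1$, like Proposition~\ref{pro:near}, go back to Solyanik (\cite{So}, see also \cite{HP}).
The selection of a subfamily with small overlap in Section~\ref{se:app} follows the scheme of C\'ordoba and
Fefferman (\cite{CF}), and covering arguments were applied to Riemann sums in \cite{Ka}.

\section{Definitions and general results}\label{se:gen}

We write $R_K^*f=\sup_{n\in K}R_n|f|$. A prime power is a number $p^j$ with $j\ge1$, and $0\log0=0$. The
notation $A\lesssim B$ means $A\le cB$, where $c$ depends only on $t$ in Sections~\ref{se:char} and
\ref{se:weak}, and only on $r$ in Section~\ref{se:app}. Random objects take finitely many values, and $\PP$,
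$\EE$ denote the corresponding probability and expectation.

\begin{defin}\label{def:dim}
A \emph{chain} is a set $C\subset\N$ which contains $1$ and is totally ordered by divisibility. We denote by
$C(n)$ the largest element of $C$ which divides $n$. Let $K\subset\N$.
\begin{enumerate}
\item[(i)] The \emph{dimension} $\dim K$ is the least $d$ for which there are chains $C_1,\dots,C_d$ with
$n=\lcm(C_1(n),\dots,C_d(n))$ for every $n\in K$.

\item[(ii)] The \emph{breadth} $\br K$ is the supremum of the cardinalities of the finite subsets of $K$ in
which no element divides the least common multiple of the others.

\item[(iii)] The \emph{fractional dimension} $\dim^*K$ is the least $t\ge1$ such that, for every finite
$F\subset K$, there is a random chain $C$ with
\begin{equation}\label{frac}
\PP\big(q\mid C(n)\big)\ge\frac1t,\qquad\text{for all $n\in F$ and all prime powers $q\mid n$.}
\end{equation}
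\end{enumerate}
\end{defin}

In (\ref{frac}) we may assume that $C$ consists of divisors of $\lcm F$. There are finitely many such chains,
so the least value in (iii) exists by compactness, unless no $t$ works. In that case we set $\dim^*K=\infty$,
and similarly in (i).

\begin{pro}
$\br K\le\dim^*K\le\dim K$.
\end{pro}

\begin{proof}
For the second inequality, choose one of $C_1,\dots,C_d$ uniformly at random. For the first one, let
$n_1,\dots,n_b$ be as in (ii). There are prime powers $q_i$ such that $q_i\mid n_j$ if and only if $i=j$. If
$i\ne j$ and $C(n_i)\mid C(n_j)$, then $q_i\nmid C(n_i)$. Since $C$ is a chain, the events
$\{q_i\mid C(n_i)\}$ are disjoint, and (\ref{frac}) gives $b\le t$.
\end{proof}

\begin{eje}\label{ex}
(i) Let $F\subset K_r$ be finite, and fix for each $n\in F$ a representation
$n=p_1\cdots p_{k(n)}/d(n)$ as in (\ref{Kr}). Given $0<a<1$, let $Z$ be a random set containing each of the
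primes $p_j$, $j\le\max_F k(n)$, independently with probability $a$. The numbers
\begin{equation}\label{mZ}
m_Z(n)=\prod_{j\le k(n),\ p_j\notin Z}p_j,\qquad n\in F,
\end{equation}
together with $1$, form a chain. Let $\Omega_n$ be the event that all prime factors of $d(n)$ are in $Z$. Then
$\PP(\Omega_n)\ge a^r$, and on $\Omega_n$ we have $m_Z(n)\mid n$. Moreover,
\begin{equation}\label{cond}
\PP\big(p\nmid m_Z(n)\,\big|\,\Omega_n\big)=a,\qquad\text{for every prime }p\mid n.
\end{equation}
Thus (\ref{frac}) holds with $1/t=a^r(1-a)$, and the choice $a=r/(r+1)$ gives $\dim^*K_r\le e(r+1)$.

(ii) Divide the primes into consecutive blocks, the $j$-th of which is the union of $r$ disjoint groups
$P_{j,1},\dots,P_{j,r}$ of $j$ primes each. Let $N_j$ be the product of the primes in the first $j$ blocks, and
$$
K_r'=\Big\{\frac{N_j}{\pi_1\cdots\pi_r}\ :\ j\ge1,\ \pi_i\in P_{j,i}\Big\}\subset K_r.
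$$
Reorder each block at random and let $C$ be the chain of initial products. A prime of the $j$-th block
precedes $r$ other given primes of that block with probability $1/(r+1)$. Hence $\dim^*K_r'\le r+1$.

We also have $\br K_r'\le\max(r,2)$. Indeed, let $n_1,\dots,n_b\in K_r'$, $b\ge3$, be as in
Definition~\ref{def:dim}(ii). They come from the same $j$, since an element with smaller $j$ divides any
element with larger $j$. Take primes $q_i$ dividing $n_i$ and no other $n_l$. Any two of them are both missing
from a third $n_l$, so they lie in different groups of the $j$-th block. Therefore $b\le r$.
\end{eje}

It is convenient to work on a finite group. Fix a finite set $F\subset K$, let $N=\lcm F$, and let
$G=\{k/N:0\le k<N\}\subset\T$. On $G$, the symbols $|\cdot|$ and $\int$ refer to the normalized counting
measure. Suppose that an inequality
\begin{equation}\label{transfer}
\big|\{R_F^*f>1\}\big|\le A\int\Theta(|f|)
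\end{equation}
holds on $G$, with $A$ independent of $F$. Applying it to $f(x+\cdot)$, integrating in $x\in\T$ and letting $F$
increase to $K$, we get the same inequality for $R_K^*$ on $\T$.

If $n\mid N$, an \emph{$n$-coset} is a subset of $G$ of the form $\{x+k/n:0\le k<n\}$. Thus $R_nf(x)$ is the
average of $f$ over the $n$-coset of $x$, and $R_mR_n=R_{\lcm(m,n)}$. A \emph{cell} is an $n$-coset $Q$ with
$n\in F$, and we write $n=n_Q$. If $Q$ is a coset and $f\ge0$, we set
$$
f_Q=\frac1{|Q|}\int_Qf,\qquad\Ent_Q(f)=\int_Qf\log\frac f{f_Q}.
$$
If $Q$ is an $n$-coset and $m\mid n$, then $R_mf$ is constant on $m$-cosets, so that
\begin{equation}\label{entR}
\Ent_Q(R_mf)=\int_Qf\log\frac{R_mf}{f_Q}.
\end{equation}

By the Chinese remainder theorem, each $x\in G$ can be written in a unique way as
\begin{equation}\label{digits}
x=\sum_{q\mid N}\frac{x_q}q\pmod1,\qquad x_q\in\{0,1,\dots,p(q)-1\},
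\end{equation}
where $q$ runs over prime powers and $p(q)$ is the prime dividing $q$. Changing the digits $x_q$ with $q\mid n$
produces exactly the $n$-coset of $x$. Hence $R_n$ is the average over these digits.

\begin{lem}\label{le:shearer}
Let $Q$ be an $n$-coset, and let $m$ be a random divisor of $n$ such that $\PP(q\nmid m)\le\eta$ for every prime
power $q\mid n$. Then, for every $f\ge0$,
$$
\EE\,\Ent_Q(R_mf)\le\eta\,\Ent_Q(f).
$$
\end{lem}

\begin{proof}
We may assume that $\int_Qf=1$. Let $X$ be a point of $Q$ distributed with density $f$, let $V$ be the set of
prime powers dividing $n$, and let $H$ denote Shannon entropy. For $q\in V$ put
$$
e_q=\log p(q)-H\big(X_q\,\big|\,X_{q'}:q'\in V,\ q'<q\big)\ge0.
$$
Fix $m\mid n$ and let $W=\{q\in V:q\nmid m\}$. The digits $(X_q)_{q\in W}$ label the $m$-coset of $X$, which has
probability $(m/n)R_mf(X)/f_Q$. Using (\ref{entR}), the chain rule, and the fact that conditioning does not
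increase entropy, we obtain
$$
\Ent_Q(R_mf)=\sum_{q\in W}\log p(q)-H\big((X_q)_{q\in W}\big)\le\sum_{q\in W}e_q,
$$
with equality for $m=1$. It remains to take expectations.
\end{proof}

\section{Estimates on characteristic functions}\label{se:char}

In this section and the next one, $F$ is a finite set and $C$ is a random chain of divisors of $N$ satisfying
(\ref{frac}). If every cell of a family has a proportion $\delta$ of its points outside the other cells, the
mean overlap is obviously at most $1/\delta$. Our starting point is that (\ref{frac}) improves this bound by a
power of $\delta$.

\begin{lem}\label{le:private}
Let $\cQ$ be a family of cells and $\delta>0$. Assume that every $Q\in\cQ$ has a subset $B_Q$, with
$|B_Q|\ge\delta|Q|$, which meets no other cell of $\cQ$. Then
$$
\sum_{Q\in\cQ}|Q|\le\delta^{1/t-1}\Big|\bigcup_{Q\in\cQ}Q\Big|.
$$
\end{lem}

\begin{proof}
Let $B_Q^C\subset Q$ be the union of the $C(n_Q)$-cosets which meet $B_Q$. For a fixed $C$ these sets are
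pairwise disjoint. In fact, suppose that $x\in B_Q^C\cap B_{Q'}^C$ and, say, $C(n_Q)\mid C(n_{Q'})$. The
$C(n_Q)$-coset of $x$ meets $B_Q$ and is contained in $Q'$, which forces $Q=Q'$.

The function $g=R_{C(n_Q)}\chi_{B_Q}$ is supported in $B_Q^C$ and has integral $|B_Q|$. By Jensen's inequality,
$$
\Ent_Q(g)\ge|B_Q|\log\frac{|Q|}{|B_Q^C|},\qquad\text{while}\qquad
\Ent_Q(\chi_{B_Q})\le|B_Q|\log\frac1\delta.
$$
Lemma~\ref{le:shearer}, with $\eta=1-1/t$, gives $\EE\log(|B_Q^C|/|Q|)\ge(1-1/t)\log\delta$. Hence
$\E\,|B_Q^C|\ge\delta^{1-1/t}|Q|$, and the result follows by summing in $Q$.
\end{proof}

\begin{pro}\label{pro:near}
Let $E\subset G$, and let $\cQ$ be a family of cells with $|Q\setminus E|\le4^{-t}|Q|$ for all $Q\in\cQ$. Then
$|\bigcup_{Q\in\cQ}Q|\lesssim|E|$.
\end{pro}

\begin{proof}
Put $\epsilon_k=2^{-k}4^{-t}$ and $E_0=E$. We construct increasing sets $E_k$ such that
\begin{equation}\label{ind}
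|Q\setminus E_k|\le\epsilon_k|Q|,\qquad Q\in\cQ.
\end{equation}
Given $E_{k-1}$, choose a subfamily $\cQ'\subset\cQ$ which maximizes
$$
\Big|E_{k-1}\cup\bigcup_{Q\in\cQ'}Q\Big|-\epsilon_k\sum_{Q\in\cQ'}|Q|,
$$
and let $E_k=E_{k-1}\cup\bigcup_{Q\in\cQ'}Q$. Adding a cell to $\cQ'$ does not increase this quantity, which
proves (\ref{ind}). Removing a cell does not increase it either, so $\cQ'$ satisfies the hypothesis of
Lemma~\ref{le:private} with $\delta=\epsilon_k$. Therefore
$$
|E_k|-|E_{k-1}|\le\epsilon_{k-1}\sum_{Q\in\cQ'}|Q|\le2\epsilon_k^{1/t}|E_k|=2^{-1-k/t}|E_k|.
$$
It follows that $|E_k|\le|E|\prod_{j\ge1}(1-2^{-1-j/t})^{-1}\lesssim|E|$. As soon as $\epsilon_k<1/N$,
(\ref{ind}) says that $E_k$ contains all the cells of $\cQ$.
\end{proof}

We now remove the restriction on the density.

\begin{teo}\label{te:taub}
For every $0<\alpha<1$ there is a constant $A(t,\alpha)$ such that
$$
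\big|\{R_F^*\chi_E\ge\alpha\}\big|\le A(t,\alpha)|E|,\qquad E\subset G.
$$
\end{teo}

\begin{proof}
Choose $k\ge1$ with $7\alpha^{-1}(1-1/t)^k\le4^{-t}$. Let $C_1,\dots,C_k$ be independent copies of $C$, and
$$
w=\EE\,R_{C_1}^*\cdots R_{C_k}^*\chi_E,\qquad E'=\{w\ge\alpha/2\}.
$$
The Riemann sums along a chain form a reversed martingale. By Doob's inequality $\|w\|_2\le2^k|E|^{1/2}$, and
so $|E'|\le4^{k+1}\alpha^{-2}|E|$.

Let $Q$ be a cell with $\beta=|E\cap Q|/|Q|\ge\alpha$. Put $m=\lcm(C_1(n_Q),\dots,C_k(n_Q))$ and
$g=\EE\,R_m\chi_E$. Then $g\le w$ and $g_Q=\beta$. By convexity and Lemma~\ref{le:shearer},
$$
\int_Q\Big(g\log\frac g\beta-g+\beta\Big)=\Ent_Q(g)\le\Big(1-\frac1t\Big)^k|Q|\,\beta\log\frac1\beta
\le\Big(1-\frac1t\Big)^k|Q|.
$$
The integrand is nonnegative. On $Q\setminus E'$ we have $g\le\beta/2$, so there it is at least
$\beta(1-\log2)/2\ge\alpha/7$. Thus $|Q\setminus E'|\le4^{-t}|Q|$, and we conclude by applying
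Proposition~\ref{pro:near} to $E'$.
\end{proof}

\section{The weak-type inequality}\label{se:weak}

To treat general functions, we replace $f$ by the least expensive function having large averages on the same
cells, and we show that the high values of this minimizer carry only a small part of its cost. For the cost
$s(\log s)^{t-1}$ the two main terms of our estimate cancel exactly, so we use an equivalent cost for which
they do not. For $y\ge0$, let
$$
\sigma(y)=1-\frac1{\sqrt{1+y}},\qquad\varphi(y)=y^{t-1}\sigma(y),\qquad\Psi(y)=\int_0^y\varphi(v)\,dv.
$$
The function $\varphi$ is continuous and strictly increasing, with $\varphi(0)=0$. Hence
$$
\Phi(s)=\int_1^s\varphi(\log v)\,dv\quad(s\ge1),\qquad\Phi(s)=0\quad(s\le1),
$$
defines a convex function of class $C^1$ on $\mathbb R$.

\begin{lem}\label{le:phi}
\begin{enumerate}
\item[(i)] $\varphi(2y)\le2^t\varphi(y)$, for $y\ge0$.
\item[(ii)] $2^{-t-1}(s-1)\varphi(\log s)\le\Phi(s)\le(s-1)\varphi(\log s)$, for $s\ge1$.
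\item[(iii)] $y\varphi(y)-t\Psi(y)$ is nonnegative, and it is at least $2^{-t-4}\sqrt y\,\varphi(y)$ if $y\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) holds because $\sigma$ is concave and $\sigma(0)=0$. The upper bound in (ii) is clear. For the lower bound,
integrate only over $(s+1)/2\le v\le s$, where $\log v\ge\frac12\log s$, and use (i). Finally, an integration
by parts gives
$$
y\varphi(y)-t\Psi(y)=\int_0^yv^t\sigma'(v)\,dv\ge\Big(\frac y2\Big)^{t+1}\frac1{2(1+y)^{3/2}},
$$
and (iii) follows since $\varphi(y)\le y^{t-1}$.
\end{proof}

\begin{defin}
The \emph{capacity} of a family of cells $\cQ$ is
$$
\gamma(\cQ)=\min\Big\{\int\Phi(f)\ :\ f\text{ real on }G,\ \ \int_Qf\ge4|Q|\text{ for all }Q\in\cQ\Big\}.
$$
A function $f\ge1$ which attains the minimum is called \emph{extremal} for $\cQ$.
\end{defin}

Extremal functions exist, because replacing $f$ by $\max(f,1)$ does not change $\int\Phi(f)$, the group $G$ is
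finite, and $\Phi(s)\to\infty$ as $s\to\infty$. Observe also that $\gamma(\cQ)>0$ unless $\cQ$ is empty.

\begin{pro}\label{pro:extremal}
Let $f$ be extremal for $\cQ$, and let $y=\log f$. Then, for every $Y\ge1$,
$$
\int_{\{y>Y\}}f\,\varphi(y)\lesssim\frac{\gamma(\cQ)}{\sqrt Y}.
$$
\end{pro}

\begin{proof}
We are minimizing a convex $C^1$ function under finitely many linear constraints. Hence there are Lagrange
multipliers $c_Q\ge0$ such that
\begin{equation}\label{lagr}
\varphi(y)=h:=\sum_{Q\in\cQ}c_Q\chi_Q,\qquad\text{and}\qquad f_Q=4\ \text{ whenever }c_Q>0.
\end{equation}
In particular $\int fh=4\int h$, and Lemma~\ref{le:phi}(ii) gives
\begin{equation}\label{energy}
\int f\,\varphi(y)=\frac43\int(f-1)\varphi(y)\lesssim\gamma(\cQ).
\end{equation}

Fix a value $\{1=m_0<m_1<\dots<m_J\}$ of the chain $C$, and let
$$
h_j=\sum_{Q:\ C(n_Q)=m_j}c_Q\chi_Q,\qquad H_j=h_j+\dots+h_J,\qquad H_{J+1}=0.
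$$
Since $H_j\le H_0=\varphi(y)$, we have $f\ge\exp\varphi^{-1}(H_j)$ everywhere. The function $H_j$ is constant
on $m_j$-cosets, so we may average this inequality to get $R_{m_j}f\ge\exp\varphi^{-1}(H_j)$. As $\varphi^{-1}$
is increasing, we obtain at every point of $G$
\begin{align}
\sum_{Q\in\cQ}c_Q\chi_Q\log R_{C(n_Q)}f&\ge\sum_{j=0}^J(H_j-H_{j+1})\,\varphi^{-1}(H_j)\nonumber\\
&\ge\int_0^{\varphi(y)}\varphi^{-1}(v)\,dv=y\varphi(y)-\Psi(y).\label{chain}
\end{align}
On the other hand, if $c_Q>0$, then Lemma~\ref{le:shearer}, (\ref{entR}) and (\ref{lagr}) give
$$
\EE\int_Qf\,\big(\log R_{C(n_Q)}f-\log4\big)\le\Big(1-\frac1t\Big)\int_Qf\,(y-\log4).
$$
We multiply by $c_Q$, sum in $Q$ and use (\ref{chain}):
$$
\int f\,\big(y\varphi(y)-\Psi(y)-\varphi(y)\log4\big)\le\Big(1-\frac1t\Big)\int f\,\varphi(y)(y-\log4).
$$
Equivalently,
$$
\int f\,\big(y\varphi(y)-t\Psi(y)\big)\le\log4\int f\,\varphi(y).
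$$
The result follows from Lemma~\ref{le:phi}(iii) and (\ref{energy}).
\end{proof}

\begin{pro}\label{pro:cap}
For every family of cells $\cQ$ we have $|\bigcup_{Q\in\cQ}Q|\lesssim\gamma(\cQ)$.
\end{pro}

\begin{proof}
Assume that $\cQ$ is not empty. Let $f=e^y$ be extremal for $\cQ$, let $Y\ge2$, and split $\cQ$ into
$$
\cQ_1=\Big\{Q\in\cQ:\int_{Q\cap\{y>Y\}}f\ge|Q|\Big\}\qquad\text{and}\qquad\cQ_0=\cQ\setminus\cQ_1.
$$
The function $4f\chi_{\{y>Y\}}$ is admissible in the definition of $\gamma(\cQ_1)$. By Lemma~\ref{le:phi} and
Proposition~\ref{pro:extremal},
$$
\gamma(\cQ_1)\le\int_{\{y>Y\}}4f\,\varphi(2y)\lesssim\frac{\gamma(\cQ)}{\sqrt Y}.
$$
We fix $Y=Y(t)$ so large that $\gamma(\cQ_1)\le\gamma(\cQ)/2$. In particular, $\cQ_1\ne\cQ$.

Let $E=\{f>2\}$, so that $|E|\le\gamma(\cQ)/\Phi(2)$. If $Q\in\cQ_0$, then
$$
4|Q|\le\int_Qf\le2|Q|+e^Y|E\cap Q|+|Q|,
$$
that is, $|E\cap Q|\ge e^{-Y}|Q|$. By Theorem~\ref{te:taub}, $|\bigcup_{Q\in\cQ_0}Q|\le A\gamma(\cQ)$, with $A$
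depending only on $t$. Induction on the number of cells now gives
$$
\Big|\bigcup_{Q\in\cQ}Q\Big|\le A\gamma(\cQ)+2A\gamma(\cQ_1)\le2A\gamma(\cQ).\qedhere
$$
\end{proof}

We are ready to prove our first main result.

\begin{teo}\label{te:main}
Let $K\subset\N$ be an infinite set with $\dim^*K\le t<\infty$. There is a constant $A_t$, depending only on
$t$, such that
\begin{equation}\label{weak}
\big|\{x\in\T:R_K^*f(x)>\lambda\}\big|\le A_t\int_\T\frac{|f|}\lambda\log^{t-1}\Big(e+\frac{|f|}\lambda\Big),
\qquad\lambda>0.
\end{equation}
Consequently, {\rm(\ref{conv})} holds for every $f\in L(\log L)^{t-1}(\T)$.
\end{teo}

\begin{proof}
By homogeneity and the comment following (\ref{transfer}), it is enough to prove (\ref{weak}) on $G$, for
$f\ge0$ and $\lambda=1$. The set $\{R_F^*f>1\}$ is the union of the family $\cQ$ of cells with $f_Q>1$. The
function $1+3f$ is admissible for $\gamma(\cQ)$, and Proposition~\ref{pro:cap} yields
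\begin{equation}\label{weakG}
\big|\{R_F^*f>1\}\big|\lesssim\int\Phi(1+3f)\lesssim\int f\log^{t-1}(e+f).
\end{equation}

Now let $f\in L(\log L)^{t-1}(\T)$ and $\lambda>0$. If $g$ is continuous, then $R_ng\to\int g$ uniformly, and so
$$
\limsup_{n\in K}\Big|R_nf-\int_\T f\Big|\le R_K^*(f-g)+\|f-g\|_1.
$$
By truncation and dominated convergence, we can choose $g$ so that both $\|f-g\|_1$ and the right hand side of
(\ref{weak}) for $f-g$ are as small as we wish. Hence the upper limit is at most $2\lambda$ a.e.
\end{proof}

\section{Applications}\label{se:app}

Theorem~\ref{te:main} and Example~\ref{ex}(i) already give (\ref{conv}) along $K_r$ on a logarithmic class. We
now use this information to find the exact one. Define the nondecreasing function
$$
\ell(s)=\frac{\log s}{\log\log s}\quad(s\ge e^e),\qquad\ell(s)=e\quad(0\le s\le e^e).
$$
In the next two statements, $F$ is a finite subset of $K_r$.

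\begin{lem}\label{le:select}
Every family of cells $\cQ$ has a subfamily $\cQ'$ such that
$|\bigcup_{Q\in\cQ}Q|\lesssim\sum_{Q\in\cQ'}|Q|$ and
\begin{equation}\label{overlap}
\sum_{Q'\in\cQ',\ Q'\ne Q}|Q\cap Q'|\le\frac{|Q|}2,\qquad Q\in\cQ'.
\end{equation}
\end{lem}

\begin{proof}
Choose $\cQ'$ maximizing $\sum_{Q\in\cQ'}|Q|-2\sum|Q\cap Q'|$, where the second sum is over the unordered
pairs of distinct cells of $\cQ'$, and let $h=\sum_{Q\in\cQ'}\chi_Q$. Removing a cell, we get
(\ref{overlap}), and hence $\int h^2\le\frac32\int h$. Adding a cell, we see that $h_Q\ge1/2$ for all
$Q\in\cQ$. Since $h$ takes integer values, (\ref{weakG}) with $t=e(r+1)$ gives
$$
\Big|\bigcup_{Q\in\cQ}Q\Big|\le\big|\{R_F^*(3h)>1\}\big|\lesssim\int h^2\lesssim\sum_{Q\in\cQ'}|Q|.\qedhere
$$
\end{proof}

\begin{pro}\label{pro:sets}
Let $\cQ'$ satisfy {\rm(\ref{overlap})}, and let $h=\sum_{Q\in\cQ'}\chi_Q$. Then, for every $E\subset G$ and
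$u\ge e^e$,
$$
\int_Eh\le\frac43\big(8\ell(u)\big)^r|E|+\frac1u\int h.
$$
\end{pro}

\begin{proof}
We use the random set $Z$ of Example~\ref{ex}(i), with $a=1/(8\ell(u))$. Call $Q\in\cQ'$ \emph{active} if
$\Omega_{n_Q}$ occurs. For an active $Q$, let $D_Q$ be the set of points of $Q$ which lie in no other active
cell $Q'$ with $k(n_{Q'})\ge k(n_Q)$. The sets $D_Q$ are pairwise disjoint. Moreover, for such a $Q'$ we have
$m_Z(n_Q)\mid m_Z(n_{Q'})\mid n_{Q'}$, so $D_Q$ is a union of $m_Z(n_Q)$-cosets.

Fix $Q\in\cQ'$ with $\beta=|E\cap Q|/|Q|\ge1/u$. Write $n=n_Q$, and let $\EE'$ be the expectation conditioned
on $\Omega_n$. Suppose that $Q'\in\cQ'$, $Q'\ne Q$, meets $Q$, and that $n'=n_{Q'}$ satisfies $k(n')\ge k(n)$.
By (\ref{overlap}), $Q\not\subset Q'$, and therefore some prime $p$ divides $n$ but not $n'$. Since
$p\le p_{k(n')}$, this prime divides $d(n')$, and it does not divide $d(n)$. Hence
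$\PP(\Omega_{n'}\mid\Omega_n)\le a$, and (\ref{overlap}) gives
\begin{equation}\label{small}
\EE'|Q\setminus D_Q|\le\frac a2|Q|.
\end{equation}

Let $g=R_{m_Z(n)}\chi_E$. Then $|E\cap(Q\setminus D_Q)|=\int_{Q\setminus D_Q}g$. We apply Young's inequality
$sv\le s\log s-s+e^v$ with $s=g/\beta$ and $v=\log(1/a)\chi_{Q\setminus D_Q}$, and integrate over $Q$:
$$
\log\frac1a\;|E\cap(Q\setminus D_Q)|\le\Ent_Q(g)+\frac\beta a|Q\setminus D_Q|.
$$
By (\ref{cond}) and Lemma~\ref{le:shearer}, $\EE'\Ent_Q(g)\le a|E\cap Q|\log u$. If $b=\log\log u$, then
$a\log u=b/8$ and $\log(1/a)=\log8+b-\log b\ge2+b/2$. Using (\ref{small}), we arrive at
$$
\EE'|E\cap(Q\setminus D_Q)|\le\frac{b/8+1/2}{2+b/2}\,|E\cap Q|=\frac14|E\cap Q|.
$$
Since $\PP(\Omega_n)\ge a^r$ and the sets $D_Q$ are disjoint,
$$
|E|\ge\EE\sum_{Q\text{ active}}|E\cap D_Q|\ge\frac34\,a^r\sum_{Q:\ |E\cap Q|\ge|Q|/u}|E\cap Q|.
$$
The remaining cells contribute at most $u^{-1}\int h$ to $\int_Eh$.
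\end{proof}

The left hand side of this estimate is linear in $\chi_E$. We can therefore pass to general functions by
integrating over level sets, as in \cite[Section 1.2]{CRS}.

\begin{teo}\label{te:Kr}
For every $r\ge1$,
$$
\big|\{x\in\T:R_{K_r}^*f(x)>\lambda\}\big|\lesssim\int_\T\frac{|f|}\lambda\,\ell\Big(\frac{|f|}\lambda\Big)^r,
\qquad\lambda>0,
$$
and {\rm(\ref{conv})} holds along $K_r$ whenever $\int_\T|f|\,\ell(|f|)^r<\infty$.
\end{teo}

\begin{proof}
As before, we work on $G$ with $f\ge0$ and $\lambda=1$. Apply Lemma~\ref{le:select} to the cells with $f_Q>1$,
and let $h=\sum_{Q\in\cQ'}\chi_Q$. We use Proposition~\ref{pro:sets} with $E=\{f>s\}$ and $u=16(1+s)^2$,
observing that $\ell(u)\lesssim\ell(s)$. For some $c=c(r)$,
\begin{align*}
\int h\le\int fh=\int_0^\infty\int_{\{f>s\}}h\;ds
&\le c\int_0^\infty\ell(s)^r\,|\{f>s\}|\,ds+\frac1{16}\int h\\
&\le c\int f\,\ell(f)^r+\frac1{16}\int h.
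\end{align*}
Thus $|\{R_F^*f>1\}|\lesssim\int h\lesssim\int f\,\ell(f)^r$. The convergence follows as in
Theorem~\ref{te:main}.
\end{proof}

This class cannot be enlarged, even if we keep only the subset $K_r'$ of Example~\ref{ex}(ii).

\begin{teo}\label{te:div}
Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\psi(s)/\ell(s)^r\to0$ as $s\to\infty$. There
exists $f\ge0$ such that $\int_\T f\,\psi(f)<\infty$ and
$$
\limsup_{n\to\infty,\ n\in K_r'}R_nf(x)=\infty,\qquad\text{a.e. }x\in\T.
$$
\end{teo}

\begin{proof}
Fix a large $j$. Assign to $x\in[0,1)$ the digits (\ref{digits}) of $\lfloor N_jx\rfloor/N_j$, with $N=N_j$.
They are independent and uniformly distributed. Each prime $p$ of the $j$-th block is at least $j$, so the set
$X_p=\{x:x_p<p/j\}$ has measure $\lceil p/j\rceil/p\in[1/j,2/j]$. Let $E_j$ be the intersection of these $rj$
sets. Then $j^{-rj}\le|E_j|\le(2/j)^{rj}$ and, for $n=N_j/(\pi_1\cdots\pi_r)\in K_r'$,
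$$
R_n\Big(\frac{\chi_{E_j}}{|E_j|}\Big)=\prod_{i=1}^r\frac{\chi_{X_{\pi_i}}}{|X_{\pi_i}|}.
$$
The maximum of these functions is at least $(j/2)^r$ on
$$
U_j=\bigcap_{i=1}^r\ \bigcup_{p\in P_{j,i}}X_p,\qquad\text{and}\qquad|U_j|\ge(1-1/e)^r.
$$
Since $\ell(j^{rj})\le rj$, the numbers $\eta_j=(2/j)^r\psi(j^{rj})$ tend to $0$. Put
$$
f_j=\eta_j^{-1/2}\Big(\frac2j\Big)^r\frac{\chi_{E_j}}{|E_j|}.
$$
From $\eta_j\ge(2/j)^r$ we get $f_j\le j^{rj}$, and hence $\int f_j\psi(f_j)\le\eta_j^{1/2}$. Choose an infinite
set $J$ of large indices with $\sum_{j\in J}\eta_j^{1/2}<\infty$, and let $f=\sup_{j\in J}f_j$. Almost every
point lies in only finitely many $E_j$, so $\int f\psi(f)\le\sum_{j\in J}\eta_j^{1/2}<\infty$.

On $U_j$, $j\in J$, one of the sums $R_nf$ considered above is at least $\eta_j^{-1/2}$. Thus the set $D$ where
the upper limit is infinite contains $\limsup_{j\in J}U_j$, and it has positive measure. For each $j$, all but
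finitely many elements of $K_r'$ are multiples of $N_j$, so $D$ is invariant under translation by $1/N_j$.
Therefore $|D|=1$.
\end{proof}

\begin{cor}\label{cor:breadth}
\begin{enumerate}
\item[(i)] $\dim^*K_r'=r+1$, and the exponent $t-1$ of Theorem~\ref{te:main} cannot be lowered for any integer
$t\ge2$.
\item[(ii)] For every $r\ge2$ there is a set of breadth at most $r$ along which {\rm(\ref{conv})} fails for
some function of $L(\log L)^{r-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{te:div}, (\ref{conv}) fails along $K_r'$ on $L(\log L)^\kappa$ for every $0\le\kappa<r$. Both
statements now follow from Example~\ref{ex}(ii) and Theorem~\ref{te:main}.
\end{proof}

\begin{obs}\label{ob:open}
The fractional dimension is not bounded in terms of the breadth. To see this, label the points of a
projective plane of order $\nu$ with primes and, for each line $L$, let $n_L$ be the product of the primes
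outside $L$. These integers form a set of breadth at most $3$, because two lines share only one point. By
Chebyshev's inequality, a set containing a proportion $s$ of the points is missed by at most a proportion
$1/(s\nu)$ of the lines. Hence, for any chain $C$, the proportion of the points which divide $C(n_L)$,
averaged over $L$, is at most
$$
\int_0^1\min\Big(1,\frac1{s\nu}\Big)\,ds=\frac{1+\log\nu}\nu.
$$
Condition (\ref{frac}) makes its expectation at least $1/(2t)$, so $t\to\infty$ with $\nu$. For this reason
our results leave open whether (\ref{conv}) holds for bounded functions along every set of finite breadth.
\end{obs}

\end{document}
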